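\documentclass[12pt]{amsart}
\usepackage{fullpage,amsfonts,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\ch}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Smooth orthogonal projections on manifolds with optimal overlap and dimension-free bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Riemannian manifold, Hestenes operator, smooth orthogonal projection, covering dimension, bounded geometry, Sobolev space}

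\begin{abstract}
For every open cover of a $d$-dimensional Riemannian manifold we construct a subordinate decomposition of the identity into smooth orthogonal projections, at most $d+1$ of which overlap at any point. The same projections split the $L^p$ norm for all $1\le p\le\infty$ with constant $20^{|1-2/p|}$. The overlap is optimal, and so is the constant up to an absolute factor. On a manifold with bounded geometry, the projections can also be made to split the Sobolev and Triebel--Lizorkin norms if and only if the cover has a positive Lebesgue number. This strengthens a theorem of Bownik, Dziedziul, and Kamont.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the quantitative side of smooth orthogonal decompositions of the identity on a manifold. We determine how many projections have to overlap at a point, we show that $L^p$ norms can be split with a constant independent of the dimension, and we identify the covers for which Sobolev norms can be split on a non-compact manifold with bounded geometry.

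Smooth orthogonal projections on the line go back to Coifman and Meyer \cite{CM} and to Auscher, Weiss, and Wickerhauser \cite{AWW}. Bownik and Dziedziul \cite{BD} constructed them on spheres. The general existence theorem is due to Bownik, Dziedziul, and Kamont \cite{BDK}, who later applied it to Parseval wavelet frames \cite{BDK2} and studied decompositions generated by a single projection \cite{BDK3}. Their projections belong to a class of operators with origins in the work of Hestenes \cite{Hes} and of Ciesielski and Figiel \cite{CF}.

Throughout, $M$ is a smooth connected Riemannian manifold of dimension $d\ge1$ without boundary, $\nu$ is its Riemannian measure, and $L^p(M)=L^p(M,\nu)$.

\begin{definition}
Given a diffeomorphism $\Phi:V\to V'$ between open subsets of $M$ and a real function $\vp\in C_c^\infty(V)$, the \emph{simple $H$-operator} $H_{\vp,\Phi,V}$ sends $f$ to the function equal to $\vp\cdot(f\circ\Phi)$ on $V$ and to $0$ elsewhere. Finite sums of these operators form the class $\HH(M)$. We write $\HH_{loc}(M)$ for the sums $\sum_i H_{\vp_i,\Phi_i,V_i}$ in which the families $\{\supp\vp_i\}$ and $\{\Phi_i(\supp\vp_i)\}$ are locally finite. An operator is \emph{localized} on an open set $U$ if it has such a representation with $V_i\cup\Phi_i(V_i)\subset U$ for all $i$.
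\end{definition}

Let $\UU$ be a cover of $M$ by precompact open sets. By \cite[Theorem 1.1]{BDK}, the identity $\Id$ on $L^2(M)$ is a sum of mutually orthogonal projections $P_U\in\HH(M)$ localized on the sets $U\in\UU$. The more precise results \cite[Theorems 6.1 and 6.2]{BDK} give, for each $p$, a family of projections depending on $p$, with overlap at most $N(d)$, for which $\|f\|_p$ is equivalent to $(\sum_U\|P_Uf\|_p^p)^{1/p}$. The proof is an induction on the dimension. It yields $N(d)=2^{d+1}-2$ and, for $p\ne2$, an equivalence constant that is doubly exponential in $d$. Our main result is the following. Here and below an $\ell^\infty$ sum means a supremum.

\begin{theorem}\label{main}
Let $\UU$ be any open cover of $M$. There exist operators $P_U\in\HH_{loc}(M)$ and closed sets $K_U\subset U$, $U\in\UU$, such that:
\begin{enumerate}[(i)]
\item the family $\{K_U\}$ is locally finite, and no point belongs to more than $d+1$ of its members;
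\item $P_U$ is localized on $U$ and $P_U=\ch_{K_U}P_U\ch_{K_U}$; if $U$ is precompact, then $P_U\in\HH(M)$;
\item the $P_U$ are mutually orthogonal projections on $L^2(M)$, and $\sum_UP_Uf=f$ unconditionally in $L^p(M)$, $1\le p<\infty$, and in $C_0(M)$;
\item for all $1\le p\le\infty$ and $f\in L^p(M)$,
\begin{equation}\label{lp}
20^{-|1-2/p|}\|f\|_p\le\bigg(\sum_{U\in\UU}\|P_Uf\|_p^p\bigg)^{1/p}\le20^{|1-2/p|}\|f\|_p.
\end{equation}
\end{enumerate}
\end{theorem}

The number $d+1$ cannot be lowered on any manifold, and $20$ cannot be replaced by a number less than $2$; see Section \ref{S7}. We do not determine the best constant between these two values. Local finiteness is stated in (i) for the sets $K_U$. The formulation in \cite{BDK}, which refers to the sets $U$, is automatic for a locally finite cover, but it cannot hold for a cover such as $\{(-n,n)\}_{n\ge1}$ of $\R$.

The decomposition of the Sobolev spaces $W^m_p(M)$ in \cite[Section 7]{BDK} is limited to compact $M$, because the projections are not known to be uniformly bounded otherwise. On non-compact manifolds only local Sobolev spaces are treated there. In \cite{BDK2} each individual $H$-operator is shown to be bounded on the Triebel--Lizorkin spaces $F^s_{p,q}(M)$ when $M$ has bounded geometry, but the resulting characterization of these spaces again requires compactness. Our second result gives the global decomposition.

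\begin{theorem}\label{sob}
Suppose that $M$ has bounded geometry, and let $\UU$ be an open cover of $M$. The following are equivalent:
\begin{enumerate}[(a)]
\item $\UU$ has a positive Lebesgue number, that is, for some $r>0$ every ball of radius $r$ lies in a member of $\UU$;
\item the operators in Theorem \ref{main} can be chosen so that
\begin{equation}\label{fs}
\|f\|_{\FF(M)}\asymp\bigg(\sum_{U\in\UU}\|P_Uf\|^p_{\FF(M)}\bigg)^{1/p}\qquad\text{for all distributions }f,
\end{equation}
simultaneously for all the spaces $\FF=W^m_p$, $m=0,1,\ldots$, $1\le p\le\infty$, and $\FF=F^s_{p,q}$, $s\in\R$, $0<p<\infty$, $0<q\le\infty$.
\end{enumerate}
\end{theorem}

In \eqref{fs} both sides may be infinite, and the constants may depend on $\FF$, on $M$, and on the Lebesgue number.

The proofs use neither Morse functions nor induction on the dimension. In Section \ref{S2} we refine $\UU$ to a cover with $d+1$ colors. In Section \ref{S3} we attach to the colors $d+1$ commuting analogues of the latitudinal projections of \cite{BD,BDK}. They are built on a non-isometric reflection, which makes their norms almost $1$ on every $L^p$. This already gives the optimal overlap, with an $L^1$ constant linear in $d$. To remove the dependence on $d$, we construct in Section \ref{S4} smooth isometries which copy $L^2(M)$ into disjoint sets of geometrically decreasing relative volume. In Section \ref{S5} each of the $d+1$ cuts is made in its own copy, and a single shift links the copies. This step is modeled on the absorption arguments of Pe{\l}czy\'nski \cite{Pe} and Cuntz \cite{Cu}. Theorem \ref{sob} is proved in Section \ref{S6}, and the lower bounds in Section \ref{S7}.

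\section{Hestenes operators and colored covers}\label{S2}

\subsection{Operators with bounded displacement}
In Sections \ref{S2}--\ref{S5}, distances refer to a complete auxiliary metric $g$, which will be chosen in Lemma \ref{color}. The measure $\nu$ does not change, and we use only that it is a smooth positive density. The open and closed $r$-neighborhoods of a set $A$ are denoted by $B(A,r)$ and $\bar B(A,r)$. We write $\|T\|_p$ for the norm of an operator on complex $L^p(M)$.

Let $\HH_r$ consist of the operators in $\HH_{loc}(M)$ having a representation with $\dist(x,\Phi_i(x))\le r$ for $x\in\supp\vp_i$. The product $H_{\vp_1,\Phi_1,V_1}H_{\vp_2,\Phi_2,V_2}$ is simple, with map $\Phi_2\circ\Phi_1$ and coefficient $\vp_1\cdot(\vp_2\circ\Phi_1)$. The adjoint of $H_{\vp,\Phi,V}$ is simple, with map $\Phi^{-1}$ and coefficient $(\vp\circ\Phi^{-1})|\det D\Phi^{-1}|$, where the Jacobian is taken with respect to $\nu$. Since bounded sets are precompact, it follows that
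\[
\HH_r^*=\HH_r,\qquad \HH_r\HH_s\subset\HH_{r+s},\qquad \supp Tf\subset\bar B(\supp f,r)\quad\text{for }T\in\HH_r.
\]
These operators preserve $C^\infty(M)$ and $C_c^\infty(M)$, they act on distributions by transposition, and they satisfy $\|T\|_1=\|T^*\|_\infty$. By a partition of unity, we may also use coefficients $\vp$ whose support is a non-compact closed subset of $M$ contained in $V$.

\subsection{The uniform case}
Recall that $M$ has \emph{bounded geometry} if it is complete, its injectivity radius is positive, and the curvature tensor and each of its covariant derivatives are bounded. We speak of the \emph{uniform case} when $M$ has bounded geometry and $\UU$ has a positive Lebesgue number. The paragraphs devoted to this case are needed only for Theorem \ref{sob}.

A family of functions, tensor fields, or maps, defined on open subsets of $M$, is \emph{uniform} if for every $m$ the derivatives of order at most $m$, computed in normal coordinates of a fixed small radius, are bounded independently of the member and of the point. Metrics and densities must in addition be comparable to $g$ and $\nu$, and diffeomorphisms must have uniform inverses. An operator in $\HH_r$ is \emph{uniform} if it has a representation in which
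\begin{itemize}
\item the families $\{\vp_i\}$ and $\{\Phi_i\}$ are uniform,
\item $B(\supp\vp_i,\delta)\subset V_i$ for a fixed $\delta>0$,
\item every unit ball meets a bounded number of the sets $\supp\vp_i$.
\end{itemize}
By the formulas above and the chain rule, finite sums, products, and adjoints of uniform operators are uniform.

We use the following standard facts; see \cite[Section 7.2.1]{Tr}. If $r$ is small and $\{x_j\}$ is a maximal $r$-separated set, then balls of any fixed radius contain a bounded number of the points $x_j$, and there is a uniform partition of unity subordinate to $\{B(x_j,2r)\}$. Summing its members, we obtain for each $\tau>0$ cutoff functions equal to $1$ on $A$ and supported in $B(A,\tau)$, uniformly in the set $A$.

\subsection{Colored covers}
The next lemma is essentially known; see Ostrand \cite{Os} for the general case and Lang and Schlichenmaier \cite[Section 2]{LS} for the uniform case. We give one proof for both, adapting a device from \cite[\S5]{MS}.

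\begin{lemma}\label{color}
There exist a complete Riemannian metric $g$ on $M$ and a cover of $M$ by compact sets $A_S$, where $S$ runs over a countable disjoint union $\Ss_0\cup\dots\cup\Ss_d$, such that the sets $G_S=B(A_S,20)$ have the following properties:
\begin{enumerate}[(i)]
\item they form a locally finite family, and each of them lies in a member of $\UU$;
\item $G_S\cap G_{S'}=\emptyset$ for distinct $S,S'$ in the same $\Ss_k$.
\end{enumerate}
In the uniform case, $g$ is a constant multiple of the given metric and the diameters of the $A_S$ are bounded.
\end{lemma}

\begin{proof}
Choose $\psi_i\in C_c^\infty(M)$ with $0\le\psi_i\le1$ and $\max_i\psi_i\equiv1$, whose supports form a locally finite refinement of $\UU$. Put $u_i=\psi_i+c_i$, where the $c_i$ are independent and uniformly distributed in $[0,1/4]$. For a set $I$ of $d+2$ indices, let $E_I(\eta)$ be the event that, at some point of $\bigcap_{i\in I}\supp\psi_i$, the numbers $u_i$, $i\in I$, differ from each other by less than $\eta$.

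Fix $l\in I$. The random vector $(c_i-c_l)_{i\in I\setminus\{l\}}\in\R^{d+1}$ has a bounded density. On $E_I(\eta)$ it lies within $O(\eta)$ of a fixed Lipschitz image of $\supp\psi_l$. This support can be covered by $O(\eta^{-d})$ balls of radius $\eta$, so
\begin{equation}\label{prob}
\mathbb P(E_I(\eta))\le C_I\,\eta.
\end{equation}
Hence we can fix the $c_i$ so that no $d+2$ of the $u_i$ take a common value greater than $1/2$ at any point. Let $\Ss_k$ consist of the sets of $k+1$ indices, and put
\[
m_S=\min_{i\in S}u_i-\max\Big(\frac12,\ \sup_{j\notin S}u_j\Big),\qquad G_S'=\{m_S>0\}.
\]
The sets $G'_S$ are open and precompact, and they satisfy (i) and (ii). They cover $M$, because $x\in G'_S$ when $S$ is the set of indices maximizing $u_i(x)$. Shrink them to a cover by compact sets $A_S\subset G'_S$, discard the empty ones, and choose $\chi_S\in C_c^\infty(G'_S)$ equal to $1$ on $A_S$. If $g_0$ is any complete metric, then $g=g_0+400\sum_Sd\chi_S^2$ is complete and $B(A_S,20)\subset G'_S$.

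\emph{The uniform case.} Take a uniform family $\psi_i$ equal to $1$ on $B(x_i,r)$ and supported in $B(x_i,2r)$, where $\{x_i\}$ is a maximal $r$-separated set and $r$ is small. The constants in \eqref{prob} are then bounded. Each nonempty event shares an index with at most $n$ other nonempty events, for a fixed $n$, and it is independent of the collection of the remaining ones. The Lov\'asz local lemma \cite{AS} says that finitely many such events, each of probability at most $1/(e(n+1))$, can be avoided simultaneously. Fix $\eta<1/4$ small enough for this to apply. The events are open in the compact space of all sequences $(c_i)$, so some sequence avoids all of them.

Given $x$, list the values $u_i(x)>1/2$ in decreasing order and continue the list with $1/2,1/2,\ldots$. The first term is at least $1$, and term number $d+2$ is smaller by at least $\eta$. One of the first $d+1$ gaps is therefore at least $\eta/(d+1)$, that is, $m_S(x)\ge\eta/(d+1)$ for some $S$. The functions $m_S$ are uniformly Lipschitz, so $B(x,\ell)\subset G'_S$ for a fixed $\ell>0$. Put $A_S=\{x:B(x,\ell)\subset G'_S\}$ and multiply all distances by $20/\ell$.
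\end{proof}

We fix these objects from now on, and we put $Z_k=\bigcup_{S\in\Ss_k}A_S$. The closed sets $Z_0,\ldots,Z_d$ cover $M$.

\section{Commuting latitudinal projections}\label{S3}

This section is devoted to the following result.

\begin{proposition}\label{chain}
For every $\gamma>1$ there exist orthogonal projections
\[
\Id=\Pi_0\ge\Pi_1\ge\dots\ge\Pi_{d+1}=0
\]
on $L^2(M)$ such that $\Pi_k\in\HH_1$, $\|\Pi_k\|_1=\|\Pi_k\|_\infty\le\gamma$, and every function in the range of $D_k=\Pi_k-\Pi_{k+1}$ is supported in $\bar B(Z_k,3)$. In the uniform case the $\Pi_k$ are uniform.
\end{proposition}

\subsection{An almost contractive projection on the line}
The projection of \cite{AWW} has norm $(1+\sqrt2)/2$ on $L^\infty(\R)$; see \cite[Lemma 4.1]{BDK}. Replacing the reflection by an inversion brings the norm close to $1$.

\begin{lemma}\label{line}
For every $\ve>0$ there is an orthogonal projection $E$ on $L^2(\R)$ with $\|E\|_\infty\le1+\ve$, of the form
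\[
Ef=af+b\cdot(f\circ\rho).
\]
Here $a,b\in C^\infty(\R)$, $a=1$ on $(-\infty,-1/2]$, $a=0$ on $[1/2,\infty)$, and $\supp b\subset[-1/2,1/2]$. The map $\rho$ is a smooth involution, with bounded derivatives, of an open interval $I_0$ such that $[-1/2,1/2]\subset I_0\subset(-1,1)$.
\end{lemma}

\begin{proof}
Let $0<\tau<1/2$ and $\tau^2\le\ve$. Choose a smooth function $v:(0,\infty)\to[0,1]$ with $v=0$ on $(0,\tau]$ and $v=1$ on $[2\tau,\infty)$. For functions on $(0,\infty)$ define
\[
Lf(t)=t\,v(t)f(t)+t^{-1}v(1/t)f(1/t),\qquad Ef=v\,\frac{Lf}{Lv}.
\]
We have $Lv>0$, since $v(t)=1$ or $v(1/t)=1$. The function $h=Lf/Lv$ is invariant under $t\mapsto1/t$. Hence $L(vh)=h\,Lv$, which gives $E^2=E$. The measure $dt/t$ is also invariant, so
\[
\int_0^\infty Ef_1\,\overline{f_2}\,dt=\frac12\int_0^\infty\frac{Lf_1\,\overline{Lf_2}}{Lv}\,\frac{dt}t,
\]
and $E$ is self-adjoint. For $t\ge1$ and $u=v(1/t)$,
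\[
\frac{L1(t)}{Lv(t)}=1+\frac{u(1-u)}{t^2+u^2}\le1+\tau^2,
\]
because $u(1-u)\le1/4$, and $u(1-u)=0$ unless $t>1/(2\tau)$. By symmetry the bound holds for all $t$. Thus $\|E\|_\infty\le1+\ve$.

Finally, $Ef=0$ on $(0,\tau]$ and $Ef=f$ on $[1/\tau,\infty)$. Extend $E$ by zero on the negative half-line, and apply the decreasing affine map which takes $[\tau,1/\tau]$ onto $[-1/2,1/2]$. The interval $I_0$ is the image of $(\tau',1/\tau')$ for some $\tau'$ slightly less than $\tau$.
\end{proof}

\subsection{Compatible walls}
We will apply $E$ in collars of hypersurfaces. The collars have to fit together like the collars of the faces of a manifold with corners. Let $[s]$ denote the point of $[-1,1]$ nearest to $s\in\R$.

\begin{definition}
A \emph{wall} is a pair $(t,X)$. Here $t:M\to[-1,1]$ is continuous, and it is smooth on the \emph{collar} $C=\{|t|<1\}$, while $X$ is a smooth vector field on $C$ with $Xt=1$. We require that the components of $\Sigma=\{t=0\}$ are compact, and that the flow $\phi^s$ of $X$ gives a diffeomorphism $(y,s)\mapsto\phi^s(y)$ of $\Sigma\times(-1,1)$ onto $C$. The curves $s\mapsto\phi^s(y)$ are the \emph{lines} of the wall, and $\pi(x)=\phi^{-t(x)}(x)$ is the projection of $C$ onto $\Sigma$.

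Walls $(t_i,X_i)$ and $(t_j,X_j)$ are \emph{compatible} if each of the functions $t_i,t_j$ is constant on every line of the other wall, and $[X_i,X_j]=0$ on $C_i\cap C_j$.
\end{definition}

The flows of compatible walls preserve $C_i\cap C_j$ and commute there. To \emph{thin} a wall by a locally constant function $\delta:C\to(0,1]$ means to replace $t$ on $C$ by $[t/\delta]$, and $X$ by $\delta X$. Thinning enlarges the sets $\{t=1\}$ and $\{t=-1\}$. It preserves compatibility, because lines are connected. Since the components of $\Sigma$ are compact, thinning can make the lengths of all lines, and $\sup|\dv_\mu X|$ for any given smooth positive density $\mu$, as small as we wish.

Let $u$ be a smooth function, Riemannian metric, or positive density on $M$. We call $u$ \emph{straight} for the wall $(t_i,X_i)$ if on $\{|t_i|<1/2\}$ it is invariant under the flow $\phi_i$ and, in the case of a metric, also satisfies $u(X_i,\cdot)=dt_i$. On $C_i$ define
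\[
u^{(i)}=\begin{cases}
u\circ\pi_i&\text{for a function},\\
dt_i^2+\pi_i^*u&\text{for a metric},\\
\text{the $\phi_i$-invariant density equal to $u$ at the points of $\Sigma_i$}&\text{for a density}.
\end{cases}
\]
Fix $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1/2,1/2]$, and put
\[
\Theta_iu=(1-\chi(t_i))\,u+\chi(t_i)\,u^{(i)}.
\]

\begin{lemma}\label{straight}
$\Theta_iu$ is straight for wall $i$. If $u$ is straight for a wall $j$ compatible with wall $i$, then $\Theta_iu$ is straight for wall $j$ as well.
\end{lemma}

\begin{proof}
The first claim is immediate from the definition. For the second, note that $C_i\cap\{|t_j|<1/2\}$ is a union of lines of wall $i$. On this set $\phi_j$ preserves $u$ and $t_i$, and it commutes with $\phi_i$ and $\pi_i$. Hence it preserves $u^{(i)}$ and $\chi(t_i)$. If $u$ is a metric, then $dt_i(X_j)=0$, $d\pi_i(X_j)=X_j$, and $t_j\circ\pi_i=t_j$, so
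\[
u^{(i)}(X_j,w)=u(X_j,d\pi_iw)=dt_j(d\pi_iw)=dt_j(w).
\]
Outside $C_i$ we have $\Theta_iu=u$.
\end{proof}

\begin{lemma}\label{walls}
For every $\ve>0$ there exist pairwise compatible walls $(t_k,X_k)$, $0\le k\le d$, and a smooth positive density $\mu$ such that:
\begin{enumerate}[(i)]
\item $t_k=1$ on $Z_k$, and $t_k=-1$ outside $B(Z_k,3)$;
\item all lines have length less than $1/(d+1)$;
\item $\mu$ is invariant under $\phi_k$ on $C_k$ for each $k$, and $|\log(\mu/\nu)|\le(d+1)\ve$.
\end{enumerate}
In the uniform case $t_k|_{C_k}$, $X_k$, and $\mu$ are uniform.
\end{lemma}

\begin{proof}
Suppose that compatible walls with indices $i<k$ satisfy (i) and (ii). Let $h_0:M\to[0,1]$ be smooth, equal to $1$ on $B(Z_k,1)$, and supported in $B(Z_k,2)$. Put
\[
h=\Theta_{k-1}\cdots\Theta_0h_0,\qquad\tilde g=\Theta_{k-1}\cdots\Theta_0g.
\]
By Lemma \ref{straight}, both are straight for all the earlier walls. By (ii), $h(x)$ is a convex combination of values of $h_0$ at points of $B(x,1)$. Hence $h=1$ on $Z_k$ and $h=0$ outside $B(Z_k,3)$. In particular, $h|_{G_S}$ has compact support for each $S\in\Ss_k$.

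By Sard's theorem there are $c_S\in(1/3,2/3)$ and $0<\eta_S<1/3$ such that $h|_{G_S}$ has no critical value in $[c_S-\eta_S,c_S+\eta_S]$. Define
\[
t_k=\Big[\frac{h-c_S}{\eta_S}\Big]\ \text{ on }G_S,\ S\in\Ss_k,\qquad t_k=-1\ \text{ elsewhere},\qquad X_k=\frac{\tilde\nabla t_k}{|\tilde\nabla t_k|^2_{\tilde g}}\ \text{ on }C_k,
\]
where $\tilde\nabla$ is the gradient for $\tilde g$. The sets $G_S\cap\{|h-c_S|\le\eta_S\}$ are compact, so this is a wall. It satisfies (i).

Let $i<k$. On the part of a line of wall $i$ where $|t_i|<1/2$, the function $h$ is constant. If this constant is positive, then that part lies in a single $G_S$ with $S\in\Ss_k$. In either case $t_k$ is constant on it. Thus on $C_k\cap\{|t_i|<1/2\}$ the flow $\phi_i$ preserves both $t_k$ and $\tilde g$, which gives $[X_i,X_k]=0$. On the same set
\[
X_kt_i=\tilde g(X_i,X_k)=\frac{X_it_k}{|\tilde\nabla t_k|^2_{\tilde g}}=0.
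\]
Now thin all the earlier walls by $1/2$. Along a line of wall $k$, the new function $t_i$ is continuous, and it is locally constant wherever $|t_i|<1$. Hence it is constant, and the walls are compatible. Thinning wall $k$ gives (ii) and completes the inductive step.

To construct the density, start with $\mu=\nu$. For $i=0,\ldots,d$ in turn, thin wall $i$ so that $|\dv_\mu X_i|\le\ve$, and then replace $\mu$ by $\Theta_i\mu$. Since $X_i\log(\mu^{(i)}/\mu)=-\dv_\mu X_i$, each replacement changes $\log\mu$ by at most $\ve$. The final density is straight for all the walls by Lemma \ref{straight}. Thinning each of them by $1/2$ gives (iii).

\emph{The uniform case.} If $t|_C$ and $X$ are uniform, then so are $\pi$ and the maps $\phi^s$, by the variational equations along lines. Consequently $\Theta$ preserves uniformity. For metrics, the required lower bound follows from the identity $w=dt(w)X+d\phi^{t(x)}(d\pi\,w)$ for $w\in T_xM$. All the thinnings can be done with constant $\delta$, and $h_0$ can be taken uniform. It therefore suffices to choose $\eta_S=\eta$ independent of $S$, with $|\nabla h|$ bounded below on $G_S\cap\{|h-c_S|\le\eta\}$.

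The support of $h\ch_{G_S}$ is covered by a fixed number $n$ of normal coordinate balls of a fixed radius. In these coordinates $h\ch_{G_S}$ becomes an $n$-tuple $(h_1,\ldots,h_n)$ of functions on a closed Euclidean ball. These tuples lie in a compact subset of the space of $C^\infty$ tuples. For every tuple in that subset, Sard's theorem gives $c\in(1/3,2/3)$ and $0<\eta<1/3$ such that
\[
|h_l-c|+|\nabla h_l|>2\eta\qquad\text{everywhere on the ball, for }l=1,\ldots,n.
\]
This condition is open in the $C^1$ topology. By compactness, one value of $\eta$ works for all the tuples.
\end{proof}

\begin{proof}[Proof of Proposition \ref{chain}]
Choose $\ve>0$ with $((1+\ve)e^\ve)^{d+1}\le\gamma$, and apply Lemmas \ref{line} and \ref{walls}. Define
\[
F_kf=a(t_k)f+b(t_k)\cdot(f\circ R_k),\qquad R_k(x)=\phi_k^{\rho(t_k(x))-t_k(x)}(x)\quad\text{for }t_k(x)\in I_0.
\]
The coefficients are smooth on $M$, and $F_k\in\HH_{1/(d+1)}$. On $C_k\cong\Sigma_k\times(-1,1)$ the density $\mu$ is the product of a density on $\Sigma_k$ and Lebesgue measure, and $F_k$ acts as $E$ in the second variable. Outside $C_k$ it is multiplication by $\ch_{\{t_k=-1\}}$. Hence $F_k$ is an orthogonal projection on $L^2(M,\mu)$, and $\|F_k\|_\infty\le1+\ve$.

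For $i\ne j$ we have $t_j\circ R_i=t_j$, and $R_i$ commutes with $R_j$ where both are defined. Therefore the $F_k$ commute. Every point lies in some $Z_k$, where all functions in the range of $F_k$ vanish, so $F_0\cdots F_d=0$. Also, $(\Id-F_k)f=0$ outside $B(Z_k,3)$.

Let $\omega=\mu/\nu$. Multiplication by $\omega^{1/2}$ is a unitary map from $L^2(M,\mu)$ onto $L^2(M,\nu)$. Thus the operators
\[
\Pi_k=\omega^{1/2}F_0\cdots F_{k-1}\,\omega^{-1/2}
\]
form a decreasing chain of orthogonal projections in $\HH_1$, with $\|\Pi_k\|_\infty\le\gamma$. Self-adjointness gives the $L^1$ bound. The support condition follows from $D_k=\omega^{1/2}(\Id-F_k)F_0\cdots F_{k-1}\,\omega^{-1/2}$.

In the uniform case, $\omega^{\pm1/2}$, $a(t_k)$, $b(t_k)$, and $R_k$ are uniform. Since $t_k$ is Lipschitz, the domain of $R_k$ contains a fixed neighborhood of $\supp b(t_k)$. A uniform partition of unity now shows that $\Pi_k$ is uniform.
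\end{proof}

\section{Smooth isometries with disjointly supported ranges}\label{S4}

We next embed $d+1$ copies of $L^2(M)$ into $L^2(M)$, moving points only a short distance. The $k$th copy is compressed into a fraction of about $\lambda_k=2^{-k-1}$ of the volume. The isometry $T_0$ comes from a scaling element, as in Blackadar and Cuntz \cite{BC}. Its special feature is that the orthogonal complement of its range is already a direct sum of small pieces.

\begin{proposition}\label{iso}
For every $\gamma>1$ there exist operators $T_0,\ldots,T_d\in\HH_1$, a Borel partition $O_0,\ldots,O_d$ of $M$, and a locally finite family $\QQ$ of disjoint open sets of diameter at most $1$, such that:
\begin{enumerate}[(i)]
\item $T_k^*T_k=\Id$ and $T_k=\ch_{O_k}T_k$ for all $k$;
\item $\|T_k\|_\infty\le\lambda_k^{-1/2}$ for all $k$, $\|T_0\|_1\le\sqrt{3/2}$, and $\|T_k\|_1\le\gamma\lambda_k^{1/2}$ for $k\ge1$;
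\item the projection $N=\Id-T_0T_0^*$ equals $\sum_{Q\in\QQ}N_Q$, where $N_Q\in\HH(M)\cap\HH_2$ is localized on $Q$.
\end{enumerate}
In the uniform case, the operators $T_k$ and all subsums of $\sum_QN_Q$ are uniform.
\end{proposition}

\begin{proof}
Decreasing $\gamma$, we may assume that
\begin{equation}\label{room}
\gamma^2(1-2^{-d-1})\le1.
\end{equation}

\emph{Step 1: cubes.} If $\nu=J(y)\,dy$ in local coordinates, then replacing $y_1$ by $\int_0^{y_1}J(s,y_2,\ldots,y_d)\,ds$ gives coordinates in which $\nu$ is Lebesgue measure. Call a set $\Omega$ of diameter at most $1$ a \emph{cubical chart} if it is an open cube in such coordinates, defined near $\overline\Omega$.

Choose cubical charts $\Omega_j$ and disjoint nonempty open sets $\Lambda_j$ such that $\overline{\Lambda_j}\subset\Omega_j$, $\nu(\partial\Lambda_j)=0$, and the sets $\overline{\Lambda_j}$ form a locally finite cover of $M$. For instance, take a locally finite cover by closed cubes inside cubical charts, remove from the interior of each cube all the preceding cubes, and discard the empty sets. The family $\{\Omega_j\}$ is locally finite too.

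Let $\QQ_j$ be the family of open cubes of a grid of mesh $\tau_j$ in $\Omega_j$ whose closures lie in $\Lambda_j$, and let $n_j$ be their number. As $\tau_j\to0$, both $n_j\tau_j^d$ and $\nu(B(\Lambda_j,\tau_j))$ tend to $\nu(\Lambda_j)>0$. Fix $\tau_j$ so that
\[
B(\Lambda_j,2\tau_j)\subset\Omega_j,\qquad\nu(B(\Lambda_j,\tau_j))\le\sqrt\gamma\,n_j\tau_j^d.
\]
Put $\QQ=\bigcup_j\QQ_j$. Normalizing cutoff functions, we obtain smooth $\beta_j\ge0$ supported in $B(\Lambda_j,\tau_j)$ with $\sum_j\beta_j^2=1$. On $\Omega_j$ let $w_j=\beta_j^2+\ve_j$, where the constants $\ve_j>0$ are so small that
\begin{equation}\label{mass}
\sum_jw_j\ch_{\Omega_j}\le\gamma,\qquad m_j:=\int_{\Omega_j}w_j\,d\nu\le\gamma n_j\tau_j^d.
\end{equation}
Then $a_j=\beta_j/\sqrt{w_j}$ belongs to $C_c^\infty(\Omega_j)$, with $0\le a_j\le1$ and $\sum_ja_j^2w_j=1$.

For $Q\in\QQ_j$, let $Q'$ be the concentric closed cube of measure $\nu(Q)/\gamma$. Cut from $Q'$ disjoint parallel open slabs $Q^0,\ldots,Q^d$ with
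\[
\nu(Q^0)=\lambda_0\nu(Q),\qquad\nu(Q^k)=\lambda_km_j/n_j\quad\text{for }k\ge1.
\]
They fit, since by \eqref{mass} and \eqref{room} their total measure is at most $\gamma(1-2^{-d-1})\nu(Q)\le\nu(Q')$. Put $O_k=\bigcup_QQ^k$ for $k\ge1$, and let $O_0$ be the rest of $M$.

\emph{Step 2: the operators $T_k$ for $k\ge1$.} We use the triangular map of Knothe \cite{Kn}. Let $w$ be smooth and positive on $[0,1]^d$, and let $w_{[l]}(y_1,\ldots,y_l)$ be its integral over the last $d-l$ variables. The map with components
\[
\frac{1}{w_{[l-1]}(y_1,\ldots,y_{l-1})}\int_0^{y_l}w_{[l]}(y_1,\ldots,y_{l-1},s)\,ds,\qquad l=1,\ldots,d,
\]
is a diffeomorphism of the cube with Jacobian $w/\int w$. Composing its inverse with affine maps, we obtain for $Q\in\QQ_j$ a diffeomorphism $\Phi_{Q,k}:Q^k\to\Omega_j$ which pushes $\nu|_{Q^k}$ forward to $(\lambda_k/n_j)\,w_j\nu|_{\Omega_j}$. Define
\[
T_kf=\lambda_k^{-1/2}\,(a_jf)\circ\Phi_{Q,k}\quad\text{on }Q^k,\ Q\in\QQ_j,\qquad T_kf=0\quad\text{outside }O_k.
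\]
Since $Q^k\subset\Omega_j$, we have $T_k\in\HH_1$. Clearly $\|T_k\|_\infty\le\lambda_k^{-1/2}$, and
\[
\int_M|T_kf|^p\,d\nu=\lambda_k^{1-p/2}\int_M\Big(\sum_ja_j^pw_j\Big)|f|^p\,d\nu.
\]
Taking $p=2$ shows that $T_k$ is an isometry. Taking $p=1$ and using \eqref{mass} gives $\|T_k\|_1\le\gamma\lambda_k^{1/2}$.

\emph{Step 3: the operator $T_0$.} Choose $\theta_Q\in C_c^\infty(Q)$ with $0\le\theta_Q\le\pi/2$ and $\theta_Q=\pi/2$ on $Q'$, and put $\theta=\sum_Q\theta_Q$. Let $\Phi_{Q,0}:Q^0\to Q$ be the affine map which stretches the slab onto the cube. Its Jacobian is $2$. Define
\[
T_0f=f\cos\theta+\sqrt2\sum_{Q\in\QQ}\ch_{Q^0}\,(f\sin\theta)\circ\Phi_{Q,0}.
\]
Then $T_0\in\HH_1$. The first term vanishes on every $Q'$. Hence $T_0=\ch_{O_0}T_0$, $\|T_0\|_\infty\le\sqrt2$, and
\[
\int_M|T_0f|^p\,d\nu=\int_M\big(\cos^p\theta+2^{p/2-1}\sin^p\theta\big)|f|^p\,d\nu.
\]
Thus $T_0$ is an isometry and $\|T_0\|_1\le\sqrt{3/2}$. Moreover, $T_0=\Id+\sum_QL_Q$, where $L_Q\in\HH(M)\cap\HH_1$ is localized on $Q$. The cubes are disjoint, so (iii) holds with $N_Q=-L_Q-L_Q^*-L_QL_Q^*$.

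\emph{The uniform case.} Let $\{x_j\}$ be a maximal $r$-separated set. For small $r$, normal coordinates at the points $x_j$ lead to uniform cubical charts $\Omega_j\supset B(x_j,2r)$ of one size. Take
\[
\Lambda_j=B(x_j,r/3)\cup\bigg(B(x_j,r)\setminus\Big(\bigcup_{l<j}\bar B(x_l,r)\cup\bigcup_l\bar B(x_l,r/3)\Big)\bigg).
\]
The measures $\nu(\Lambda_j)$ are bounded below. Each $\partial\Lambda_j$ lies in a bounded number of geodesic spheres of radius $r$ or $r/3$, so its $\tau$-neighborhood has measure $O(\tau)$, uniformly in $j$. Therefore $\tau_j$ and $\ve_j$ can be chosen independent of $j$, and the families $\beta_j$ and $\theta_Q$ can be chosen uniform. Then the numbers $n_j$ are bounded, while the weights $w_j$ and the widths of the slabs are bounded below. It follows that all the coefficients and maps in Steps 2 and 3 are uniform, and that the supports of the coefficients stay a fixed distance away from the complements of the domains.
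\end{proof}

\section{Smooth decomposition of identity in $L^p(M)$}\label{S5}

The projections $D_0,\ldots,D_d$ of Proposition \ref{chain} already form an orthogonal decomposition of the identity. However, their norms give only the estimate $\sum_k\|D_kf\|_1\le2\gamma(d+1)\|f\|_1$. We replace them by the operators $T_kD_kT_k^*$, which act on disjoint sets. We then show that the complement of their sum is equivalent to $N$ by means of a partial isometry with absolutely bounded norms.

\begin{proof}[Proof of Theorem \ref{main}]
Apply Propositions \ref{chain} and \ref{iso} with $\gamma=1.01$. Note that $T_k^*T_l=0$ for $k\ne l$.

\emph{Step 1: the shift.} Define
\[
\Gamma=\sum_{k=0}^dT_k\Pi_kT_k^*,\qquad J=\sum_{k=0}^{d-1}T_{k+1}\Pi_{k+1}T_k^*,\qquad W=J+\Id-\Gamma\in\HH_3.
\]
The operator $\Gamma$ is an orthogonal projection. Since $\Pi_0=\Id$ and $\Pi_{d+1}=0$, we have
\begin{align*}
J^*J&=\sum_{k=0}^{d-1}T_k\Pi_{k+1}T_k^*=\Gamma-\sum_{k=0}^dT_kD_kT_k^*,\\
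JJ^*&=\sum_{k=1}^dT_k\Pi_kT_k^*=\Gamma-T_0T_0^*.
\end{align*}
Both are subprojections of $\Gamma$, so $J=\Gamma J\Gamma$. Hence $W$ is a partial isometry with
\begin{equation}\label{ww}
W^*W=\Id-\sum_{k=0}^dT_kD_kT_k^*,\qquad WW^*=N.
\end{equation}

Assign to each $Q\in\QQ$ one color $k$ such that $Q\cap Z_k\ne\emptyset$. Let $Y_k\subset\bar B(Z_k,1)$ be the union of the cubes of color $k$. By Proposition \ref{iso}(iii), the operators $N_k=\ch_{Y_k}N=N\ch_{Y_k}$ belong to $\HH_2$, and they are mutually orthogonal projections with sum $N$. By \eqref{ww}, the operators
\begin{equation}\label{pk}
P_k=T_kD_kT_k^*+W^*N_kW\in\HH_8,\qquad k=0,\ldots,d,
\end{equation}
are mutually orthogonal projections with sum $\Id$. Since $T_k\in\HH_1$ and $W^*\in\HH_3$, every function $P_kf$ is supported in $\bar B(Z_k,4)$.

\emph{Step 2: the $L^1$ estimate.} Put $u_k=\lambda_k^{-1/2}$ for $k\ge0$, $v_0=\sqrt{3/2}$, and $v_k=\lambda_k^{1/2}$ for $k\ge1$. Then $\|T_k\Pi_nT_l^*\|_\infty\le\gamma^2u_kv_l$ for all $k,l,n$. The products that occur are
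\begin{gather*}
u_0v_0=\sqrt3,\qquad u_kv_k=1\quad(k\ge1),\qquad u_kv_{k+1}=1/\sqrt2\quad(k\ge0),\\
u_1v_0=\sqrt6,\qquad u_kv_{k-1}=\sqrt2\quad(k\ge2).
\end{gather*}
At a point of $O_k$, only those terms of $J$, $J^*$, and $\Gamma$ that begin with $T_k$ can be nonzero. Therefore
\begin{align*}
\|W\|_\infty&\le\gamma^2\max\big(1+\sqrt3,\ 2+\sqrt6,\ 2+\sqrt2\big)=\gamma^2(2+\sqrt6),\\
\|W^*\|_\infty&\le\gamma^2\big(1+\sqrt3+1/\sqrt2\big).
\end{align*}
Next, $T_k^*=T_k^*\ch_{O_k}$ and $\|D_k\|_1\le2\gamma$ give
\[
\sum_k\|T_kD_kT_k^*f\|_1\le2\gamma^2\sum_ku_kv_k\|\ch_{O_k}f\|_1\le2\sqrt3\,\gamma^2\|f\|_1.
\]
Since $NW=W$, we have $N_kW=\ch_{Y_k}W$. The sets $Y_k$ are disjoint, so
\[
\sum_k\|W^*N_kWf\|_1\le\|W^*\|_1\|Wf\|_1\le\|W\|_\infty\|W^*\|_\infty\|f\|_1.
\]
Adding the last two estimates, we obtain
\begin{equation}\label{l1}
\sum_{k=0}^d\|P_kf\|_1\le\gamma^4\Big(2\sqrt3+(2+\sqrt6)\big(1+\sqrt3+1/\sqrt2\big)\Big)\|f\|_1\le20\|f\|_1.
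\end{equation}

\emph{Step 3: localization.} Let $K_S=\bar B(A_S,4)$. The sets $K_S$ with $S\in\Ss_k$ are compact, their mutual distances are at least $16$, and their union is $\bar B(Z_k,4)$. The operator $P_k\in\HH_8$ is self-adjoint, and its range is supported in this union. It therefore commutes with each $\ch_{K_S}$, $S\in\Ss_k$. Consequently the operators
\[
P_S=\ch_{K_S}P_k,\qquad S\in\Ss_k,\quad0\le k\le d,
\]
are mutually orthogonal projections with sum $\Id$, and $\sum_S\|P_Sf\|_1=\sum_k\|P_kf\|_1$. We may replace $\ch_{K_S}$ in this definition by a smooth function equal to $1$ on $K_S$ and supported in $B(A_S,5)$. This shows that $P_S\in\HH(M)$ and, after the domains of the simple summands are restricted, that $P_S$ is localized on $G_S$.

For each $S$ choose $U(S)\in\UU$ containing $G_S$, and put
\[
P_U=\sum_{S:\,U(S)=U}P_S,\qquad K_U=\bigcup_{S:\,U(S)=U}K_S.
\]
The family $\{G_S\}$ is locally finite, and a point belongs to at most one $K_S$ of each color. This proves (i) and (ii). The $P_U$ are mutually orthogonal projections, and $f=\sum_UP_Uf$ is a finite sum when $f$ has compact support.

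\emph{Step 4: all exponents.} By \eqref{l1}, $\sum_U\|P_Uf\|_1\le20\|f\|_1$. Thus every subsum of $\sum_UP_U$ has norm at most $20$ on $L^1(M)$. By self-adjointness and interpolation, the same is true on every $L^p(M)$, $1\le p\le\infty$. The convergence in (iii) now follows from the density of $C_c(M)$.

The map $f\mapsto(P_Uf)_U$ from $L^p(M)$ to $\ell^p(L^p(M))$ has norm at most $20$ for $p=1$ and $p=\infty$, and it has norm $1$ for $p=2$. The Riesz--Thorin theorem gives the upper bound in \eqref{lp}. For the lower bound, let $h\in C_c(M)$ and $1/p+1/p'=1$. Since $|1-2/p'|=|1-2/p|$,
\[
|\langle f,h\rangle|=\Big|\sum_U\langle P_Uf,P_Uh\rangle\Big|\le\Big(\sum_U\|P_Uf\|_p^p\Big)^{1/p}\,20^{|1-2/p|}\|h\|_{p'}.
\]
Taking the supremum over $\|h\|_{p'}\le1$ completes the proof.
\end{proof}

\section{Smooth decomposition of identity in Sobolev and Triebel--Lizorkin spaces}\label{S6}

Suppose that $M$ has bounded geometry, and let $\FF$ be one of the spaces in Theorem \ref{sob}. Let $\{\alpha_j\}$ be a uniform partition of unity subordinate to small balls around the points of a maximal separated set $\{x_j\}$. Then
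\begin{equation}\label{loc}
\|f\|_{\FF(M)}\asymp\Big(\sum_j|f|_j^p\Big)^{1/p},\qquad\text{where }|f|_j=\|(\alpha_jf)\circ\exp_{x_j}\|_{\FF(\R^d)}.
\end{equation}
For $F^s_{p,q}$ this is the definition, and different choices of the partition give equivalent quasi-norms \cite[Sections 7.2.2 and 7.2.3]{Tr}. For $W^m_p$, normed by $\sum_{l\le m}\|\nabla^lf\|_p$, it follows by comparing covariant and partial derivatives in normal coordinates.

We use two facts about $\FF(\R^d)$. Multiplication by a smooth function with bounded derivatives is a bounded operator. So is composition with a diffeomorphism of $\R^d$ whose derivatives of positive order are bounded and whose Jacobian is bounded away from zero. In both cases the operator norm is controlled by these bounds. For $W^m_p$ this is the chain rule; for $F^s_{p,q}$ see \cite[Theorems 4.2.2 and 4.3.2]{Tr}. The next lemma is the argument of \cite[Section 3]{BDK2}, with the constants kept under control.

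\begin{lemma}\label{unif}
If $T\in\HH_r$ is uniform, then there is a constant $C$ such that
\[
|Tf|_j\le C\sum_{l:\ \dist(x_l,x_j)\le C}|f|_l\qquad\text{for all $j$ and all distributions $f$}.
\]
\end{lemma}

\begin{proof}
The distribution $\alpha_jTf$ is a sum of a bounded number of terms $\alpha_jH_{\vp,\Phi,V}(\alpha_lf)$, with $\dist(x_l,x_j)$ bounded. Insert in front of $\alpha_lf$ a uniform cutoff equal to $1$ on $\supp\alpha_l$ and supported in a slightly larger ball. In normal coordinates each term then takes the form $\tilde\vp\cdot(f_l\circ\tilde\Phi)$, where $f_l=(\alpha_lf)\circ\exp_{x_l}$. Here $\tilde\vp$, $\tilde\Phi$, and $\tilde\Phi^{-1}$ have uniformly bounded derivatives, and $\tilde\Phi$ is defined on a fixed neighborhood of $\supp\tilde\vp$.

Split $\tilde\vp$ into a bounded number of pieces supported in balls $B(y,\delta)$ with $y\in\supp\tilde\vp$. Let $L$ be the affine Taylor polynomial of $\tilde\Phi$ at $y$, and let $\zeta\in C_c^\infty(B(0,2))$ equal $1$ on $B(0,1)$. The map
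\[
x\mapsto L(x)+\zeta\big((x-y)/\delta\big)\big(\tilde\Phi(x)-L(x)\big)
\]
agrees with $\tilde\Phi$ on $B(y,\delta)$, and its differential is within $O(\delta)$ of that of $L$. For a small fixed $\delta$, it is thus a diffeomorphism of $\R^d$ with uniform bounds. The two facts above finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sob}]
Assume (a), so that we are in the uniform case. By Propositions \ref{chain} and \ref{iso}, the operators $P_0,\ldots,P_d$ in \eqref{pk} are uniform.

We may assume that each $\supp\alpha_j$ has diameter less than $16$ in the metric $g$ of Lemma \ref{color}. Then it meets at most one set $K_S$ of each color $k$, and for this $S$ we have $\alpha_jP_Sf=\alpha_jP_kf$. Thus, for fixed $j$, at most $d+1$ of the distributions $\alpha_jP_Uf$ are nonzero. Each of them is a sum of some of the $\alpha_jP_kf$, and together they add up to $\alpha_jf$. By Lemma \ref{unif},
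\[
|f|_j^p\lesssim\sum_U|P_Uf|_j^p\lesssim\sum_{k=0}^d|P_kf|_j^p\lesssim\sum_{l:\ \dist(x_l,x_j)\le C}|f|_l^p,
\]
with the usual modification for $p=\infty$. Each $l$ occurs on the right for a bounded number of indices $j$. Summing over $j$ and using \eqref{loc} gives \eqref{fs}.

Conversely, assume (b), and apply it to $\FF=W^1_\infty$ and the constant function $1$. We obtain $|\nabla P_U1|\le C$ for all $U$. At any point $x$, at most $d+1$ terms of $\sum_UP_U1(x)=1$ are nonzero, so $|P_U1(x)|\ge1/(d+1)$ for some $U$. Then $P_U1$ has no zero in the ball of radius $1/(C(d+1))$ around $x$. This ball is therefore contained in $U$.
\end{proof}

\section{Optimality}\label{S7}

We first show that no construction can have smaller overlap.

\begin{proposition}
Every $M$ has a cover $\UU$ by precompact open sets with the following property. If closed sets $K_U\subset U$ form a locally finite family, and operators $P_U=\ch_{K_U}P_U$ sum to $\Id$ on $L^2(M)$, then some point belongs to at least $d+1$ of the sets $K_U$.
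\end{proposition}

\begin{proof}
Fix a closed cube in a chart, and choose $\UU$ so that no member meets two opposite faces of the cube. The union of the $K_U$ is closed and its complement is null, so it is all of $M$. Lebesgue's covering theorem \cite{HW} states that a finite closed cover of a $d$-cube, no member of which meets two opposite faces, has a point of multiplicity at least $d+1$.
\end{proof}

Our last result shows that the constant in \eqref{lp} cannot be brought close to $1$, even for a cover by two sets.

\begin{proposition}
Let $M=U_1\cup U_2$, where $U_1$ and $U_2$ are proper open subsets. Let $P_1,P_2\in\HH_{loc}(M)$ be orthogonal projections localized on $U_1,U_2$, with $P_1+P_2=\Id$. If
\[
\|P_1f\|_1+\|P_2f\|_1\le C\|f\|_1\qquad\text{for all }f\in L^1(M),
\]
then $C\ge2$.
\end{proposition}

\begin{proof}
Suppose that $c=C-1<1$. Let $\sigma=P_1-P_2$. For continuous $f$ we can write $\sigma f(x)=\sum_ys(x,y)f(y)$, where the real kernel $s(x,\cdot)$ has finite support for each $x$. Put $m(x)=\sum_{y\ne x}|s(x,y)|$. By duality, the function
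\[
P_1f_1+P_2f_2=\tfrac12(f_1+f_2)+\tfrac12\sigma(f_1-f_2)
\]
is bounded by $C$ whenever $f_1,f_2$ are continuous and bounded by $1$. Choose $f_1(x)=f_2(x)=1$, and $f_1(y)=-f_2(y)=\operatorname{sign}s(x,y)$ at the other points of the support of $s(x,\cdot)$. This gives $m(x)\le c$ for every $x$.

Since $\sigma^2=\Id$,
\[
1=\sum_ys(x,y)s(y,x)\le s(x,x)^2+c\,m(x).
\]
Hence $s(x,x)\ne0$ and $|s(x,x)|+m(x)\ge1$.

Suppose that $s(x_0,x_0)>0$. Choose a continuous $f:M\to[-1,1]$ which equals $1$ near $x_0$ and equals $\operatorname{sign}s(x_0,y)$ at each point $y$ of the support of $s(x_0,\cdot)$. Then $\sigma f(x_0)\ge1$, and $\sigma f$ is continuous. For $x$ near $x_0$ we get
\[
c<\sigma f(x)\le s(x,x)+c.
\]
Thus $\{x:s(x,x)>0\}$ is open, and by symmetry so is $\{x:s(x,x)<0\}$. These two sets partition $M$. Neither is empty, since $s(x,x)=1$ outside $U_2$ and $s(x,x)=-1$ outside $U_1$. This contradicts the connectedness of $M$.
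\end{proof}

\end{document}
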